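\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Affine pavings for parabolic analogues of Springer fibers]{A short construction of affine pavings for parabolic analogues of Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nilpotent element $e$ in the Lie algebra of a reductive group $G$, a parabolic subgroup $P$, and a $P$-stable subspace of $Lie(P)$ determine a closed subvariety of $G/P$. L.~Fresse proved that this variety is paved by affine spaces when $G$ is classical and, more generally, when $e$ is regular in every exceptional factor of a minimal Levi subalgebra containing it. We give a short, self-contained proof of this theorem. The induction is carried out in the degree two part of the Dynkin grading, where the inductive step amounts to choosing a vector of smallest degree killed by a given space of endomorphisms. No classification of $P$-stable subspaces is needed, and the proof applies to all $P$-stable subspaces of $Lie(G)$.
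\end{abstract}

\maketitle

\section{Introduction}
\label{section-1}

\subsection{The variety $\mathcal{P}_{e,\mathfrak{i}}$}
Throughout, $G$ is a connected reductive group with Lie algebra $\mathfrak{g}$, and $e\in\mathfrak{g}$ is nilpotent. We write $\mathbb{C}$ for the ground field, although the arguments hold over every algebraically closed field of characteristic zero. Subvarieties carry their reduced structure.

\begin{definition}
\label{definition-1}
For a parabolic subgroup $P\subset G$ and a $P$-stable subspace $\mathfrak{i}\subset\mathfrak{g}$, put
\[\mathcal{P}_{e,\mathfrak{i}}=\{gP\in G/P:g^{-1}\cdot e\in\mathfrak{i}\}.\]
\end{definition}

If $\mathfrak{i}$ is $Lie(P)$ or its nilradical, one obtains the Steinberg and Spaltenstein varieties, which are Springer fibers when $P$ is a Borel subgroup. Other choices give the nilpotent Hessenberg varieties and the fibers of the usual resolutions of nilpotent orbit closures.

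\subsection{Statement of main result}
Following \cite{DLP}, an ordered partition $X=X_1\sqcup\ldots\sqcup X_k$ of a variety is an \emph{$\alpha$-partition} if all the unions $X_1\cup\ldots\cup X_l$ are closed. It is an \emph{affine paving} if, in addition, the pieces (or \emph{cells}) are isomorphic to affine spaces. The empty variety has an affine paving with no cell.

Let $\hat{\mathfrak{g}}\subset\mathfrak{g}$ be minimal among the Levi subalgebras containing $e$; it is unique up to conjugation by the stabilizer of $e$. Write
\begin{equation}
\label{levi}
[\hat{\mathfrak{g}},\hat{\mathfrak{g}}]=\mathfrak{s}_1\times\cdots\times\mathfrak{s}_k,\qquad e=(e_1,\ldots,e_k),
\end{equation}
with $\mathfrak{s}_i$ simple. By minimality, $e_i$ is distinguished in $\mathfrak{s}_i$. Consider the condition
\begin{equation}
\tag{$*$}
\mbox{$e_i$ is regular in $\mathfrak{s}_i$ whenever $\mathfrak{s}_i$ is of exceptional type.}
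\end{equation}
It holds for every $e$ if all simple factors of $\mathfrak{g}$ are classical.

\begin{theorem}
\label{theorem-1}
If $(\mathfrak{g},e)$ satisfies $(*)$, then $\mathcal{P}_{e,\mathfrak{i}}$ has an affine paving for all $P$ and $\mathfrak{i}$ as in Definition \ref{definition-1}.
\end{theorem}

For $\mathfrak{i}\subset Lie(P)$, this is the theorem of L.~Fresse \cite[Theorem 1]{Fresse}. The purpose of this paper is to give a simpler proof.

Affine pavings of Springer fibers go back to N.~Spaltenstein \cite{Spaltenstein} in type $A$ and to C.~De Concini, G.~Lusztig, and C.~Procesi \cite{DLP} for the classical groups. For $P$ a Borel subgroup, M.~Precup \cite{Precup} paved the Hessenberg varieties of nilpotent elements that are regular in a Levi subalgebra, and K.~Xue \cite{Xue} treated the subspaces $\mathfrak{i}$ of the nilradical when $\mathfrak{g}$ has no factor of type $E_7$ or $E_8$.

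Our general plan is that of \cite{DLP}, which \cite{Fresse} also follows: pass to torus fixed points, reduce to a distinguished element, and shorten one of its Jordan blocks at both ends. The fixed point sets are described by subspaces of the degree two part $\mathfrak{g}_2$ of the Dynkin grading. This description is due to \cite{DLP}, and it is used for Hessenberg varieties in \cite{Xue} and \cite[\S3]{PS}. We state the passage to fixed points for an arbitrary representation, in the manner of M.~Goresky, R.~Kottwitz, and R.~MacPherson \cite{GKM}, so that one proposition yields both reductions.

The simplification lies mainly in the last step. In \cite[\S\S6--8]{Fresse}, the ideals of parabolic subalgebras are classified type by type and translated into incidence conditions on isotropic flags. The block to be shortened is then selected by a recursive procedure, and the incidence conditions are checked case by case. Here the whole induction takes place in $\mathfrak{g}_2$. For a subspace $U\subset\mathfrak{g}_2$ stable under a parabolic subgroup, we take a vector $v$ of smallest degree killed by $U$. Minimality forces $U$ to be the full preimage of the space of endomorphisms that it induces on $v^\perp/\mathbb{C}v$ (Lemma \ref{lemma-key}), and the inductive step follows.

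We use no earlier paving theorem. Besides the standard theory of algebraic groups \cite{Springer} and nilpotent orbits \cite{CM}, the only input is the Quillen--Suslin theorem.

\subsection{Organization of the paper}
Section \ref{section-2} recalls facts on pavings and parabolic orbits. The passage to fixed points is in Section \ref{section-3}, and Section \ref{section-4} applies it to reach distinguished elements of simple Lie algebras. Section \ref{section-5} contains the inductive step for the classical groups and concludes the proof.

\section{Preliminaries on pavings and parabolic orbits}
\label{section-2}

\subsection{Pavings}
The preimage of an $\alpha$-partition under a morphism is an $\alpha$-partition. A variety has an affine paving if it has an $\alpha$-partition whose pieces do, or if it is a product of varieties that do: in both cases, order the cells lexicographically.

We recognize cells by the following known criterion (cf.\ \cite{BH} and \cite[\S1.5]{DLP}). Its proof uses the Quillen--Suslin theorem \cite{Quillen,Suslin}: finitely generated projective modules over $\mathbb{C}[x_1,\ldots,x_d]$ are free.

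\begin{lemma}
\label{lemma-cell}
Let $\mathbb{C}^*$ act on a smooth affine variety $Z$ so that $\lim_{t\to0}t\cdot z$ exists for all $z\in Z$. If the fixed point set $C$ is an affine space, then so is $Z$.
\end{lemma}

\begin{proof}
Every point is joined to $C$ by an orbit closure, so $Z$ is connected, hence irreducible. Since limits exist, the action defines a nonnegative grading $\mathbb{C}[Z]=\bigoplus_{i\geq0}A_i$. The ideal of $C$ is $I=\bigoplus_{i>0}A_i$, and $A_0=\mathbb{C}[C]$ is a polynomial ring. As $Z$ and $C$ are smooth, $I/I^2$ is a projective $A_0$-module of rank $r=\dim Z-\dim C$. Its graded pieces are projective, hence free. Lift a homogeneous basis of $I/I^2$ to homogeneous elements $f_1,\ldots,f_r\in I$. By induction on the degree, they generate $\mathbb{C}[Z]$ as an $A_0$-algebra. Thus $Z$ is a closed subvariety of $C\times\mathbb{C}^r$ of full dimension, that is, $Z\cong C\times\mathbb{C}^r$.
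\end{proof}

\subsection{Parabolic orbits}
\label{section-orbits}
Let $H$ be a connected reductive group with Lie algebra $\mathfrak{h}$, and let $\mu:\mathbb{C}^*\to H$ be a cocharacter. It grades every $H$-module $M$ by the subspaces $M_i=\{x\in M:\mu(t)x=t^ix\ \ \forall t\}$. Let $L$ be the centralizer of $\mu$ and $N$ the unipotent group with Lie algebra $\mathfrak{h}_{>0}$. Then $Q=L\ltimes N$ is parabolic, and $\lim_{t\to0}\mu(t)n\mu(t)^{-1}=1$ for $n\in N$.

Let $P\subset H$ be parabolic. By the Bruhat decomposition, $Q$ has finitely many orbits on $H/P$, and each contains a $\mu$-fixed point. Ordered by dimension, the orbits form an $\alpha$-partition.

Suppose that the base point of $H/P$ is $\mu$-fixed, and let $\mathcal{O}$ be its $Q$-orbit. Then $P_0=P\cap L$ is parabolic in $L$, and the $L$-orbit of the base point is $\mathcal{O}_0=L/P_0$. Conjugating by $\mu(t)$ and letting $t\to0$ shows that $Q\cap P=P_0\ltimes(N\cap P)$. Hence we have maps of homogeneous spaces
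\[N\times\mathcal{O}_0=Q/P_0\ \stackrel{\alpha}{\longrightarrow}\ \mathcal{O}=Q/(Q\cap P)\ \stackrel{\rho}{\longrightarrow}\ Q/(P_0N)=\mathcal{O}_0,\]
given by $\alpha(n,y)=ny$ and $\rho(ny)=y$. Both are smooth and surjective. We have $\rho(z)=\lim_{t\to0}\mu(t)z$, so $\mathcal{O}_0$ is the set of $\mu$-fixed points of $\mathcal{O}$. Finally, $\rho$ is an affine morphism. Indeed, it is locally trivial because $L\to L/P_0$ has local sections, and its fiber $N/(N\cap P)$ is affine because $N$ is unipotent.

\section{Reduction to fixed points}
\label{section-3}

\begin{definition}
\label{definition-2}
Let $H$ be a connected reductive group, $M$ a finite-dimensional $H$-module, and $x\in M$. The \emph{varieties of the triple $(H,M,x)$} are the projective varieties
\[X(P,U)=\{gP\in H/P:g^{-1}x\in U\},\]
where $P\subset H$ is parabolic and $U\subset M$ is a $P$-stable subspace. The triple is \emph{paved} if all its varieties have affine pavings.
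\end{definition}

Replacing $(P,U)$ by $(gPg^{-1},gU)$ does not change $X(P,U)$, up to the $H$-equivariant identification of the two flag varieties. We may therefore take any point of $H/P$ as the base point. Theorem \ref{theorem-1} asserts that $(G,\mathfrak{g},e)$ is paved.

\begin{proposition}
\label{proposition-fixed}
Let $\mu$ and $L$ be as in Section \ref{section-orbits}. Assume that $x\in M_m$ and that $\mathfrak{h}_i\,x=M_{m+i}$ for all $i>0$. If $(L,M_m,x)$ is paved, then $(H,M,x)$ is paved.
\end{proposition}

\begin{proof}
Let $X=X(P,U)$. It suffices to pave $X\cap\mathcal{O}$ for each $Q$-orbit $\mathcal{O}\subset H/P$. Take a $\mu$-fixed point of $\mathcal{O}$ as the base point and use the notation of Section \ref{section-orbits}. The variety
\[X\cap\mathcal{O}_0=\{\ell P_0\in L/P_0:\ell^{-1}x\in U\cap M_m\}\]
is a variety of $(L,M_m,x)$, so it has an affine paving. Since $\mu(t)x=t^mx$, the closed set $X$ is $\mu$-stable, and $\rho$ maps $X\cap\mathcal{O}$ to $X\cap\mathcal{O}_0$. It remains to show that $Z=X\cap\rho^{-1}(C)$ is an affine space for each cell $C\subset X\cap\mathcal{O}_0$.

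The variety $Z$ is affine, because $\rho$ is an affine morphism. It is $\mu$-stable, it contains the limits of its points, and its fixed point set is $C$. By Lemma \ref{lemma-cell}, we only have to prove that $Z$ is smooth.

The orbit $Nx$ lies in $x+M_{>m}$, and its tangent space at $x$ is $\mathfrak{h}_{>0}\,x=M_{>m}$. So this orbit is open in $x+M_{>m}$, and the morphism
\[\beta:N\times C\to M_{>m}\times C,\qquad(n,y)\mapsto(n^{-1}x-x,\,y)\]
is smooth. Let $\mathcal{U}\subset M_{>m}\times C$ be the vector subbundle whose fiber at $y=\ell P_0$ is $\ell(U\cap M_{>m})=\ell U\cap M_{>m}$. For such $y\in C$ we have $x\in\ell U$, whence
\[ny\in X\iff n^{-1}x\in\ell U\iff\beta(n,y)\in\mathcal{U}.\]
Thus $\alpha^{-1}(Z)=\beta^{-1}(\mathcal{U})$ is a smooth variety. Since $\alpha$ is smooth and surjective, $Z$ is smooth.
\end{proof}

\section{Reduction to distinguished elements}
\label{section-4}

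Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\mathfrak{g}$, with $h=f=0$ if $e=0$. Let $\lambda:\mathbb{C}^*\to G$ be the cocharacter with derivative $h$, let $\mathfrak{g}=\bigoplus_i\mathfrak{g}_i$ be the resulting grading, and let $G_0$ be the centralizer of $\lambda$. Then $e\in\mathfrak{g}_2$, and the representation theory of $\mathfrak{sl}_2$ gives
\begin{equation}
\label{surjective}
[\mathfrak{g}_i,e]=\mathfrak{g}_{i+2}\quad\mbox{for all $i\geq0$.}
\end{equation}

\begin{definition}
Property $\mathrm{P}(\mathfrak{g},e)$ is the statement that $(G_0,\mathfrak{g}_2,e)$ is paved.
\end{definition}

This does not depend on the $\mathfrak{sl}_2$-triple, since any two triples containing $e$ are conjugate under the stabilizer of $e$ \cite[Theorem 3.4.10]{CM}. Moreover, the center of $G$ acts trivially on $\mathfrak{g}_2$ and lies in every parabolic subgroup of $G_0$. So the varieties of $(G_0,\mathfrak{g}_2,e)$ do not change when $G$ is replaced by its adjoint group.

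\begin{proposition}
\label{proposition-reduction}
{\rm (a)} If $\mathrm{P}(\mathfrak{g},e)$ holds, then $(G,\mathfrak{g},e)$ is paved. \\
{\rm (b)} In the notation of {\rm (\ref{levi})}, if $\mathrm{P}(\mathfrak{s}_i,e_i)$ holds for all $i$, then $\mathrm{P}(\mathfrak{g},e)$ holds. \\
{\rm (c)} If $e$ is regular, then $\mathrm{P}(\mathfrak{g},e)$ holds.
\end{proposition}

\begin{proof}
(a) By (\ref{surjective}), Proposition \ref{proposition-fixed} applies to $(G,\mathfrak{g},e)$ with $\mu=\lambda$ and $m=2$.

(b) Let $\hat{G}$ be the Levi subgroup with Lie algebra $\hat{\mathfrak{g}}$, and choose the $\mathfrak{sl}_2$-triple inside $\hat{\mathfrak{g}}$. A parabolic subgroup of $\hat{G}_0$ contains a maximal torus of $\hat{G}$. Hence a subspace of $\hat{\mathfrak{g}}_2$ stable under it is a sum of root spaces, and so is the direct sum of its intersections with the $\mathfrak{s}_i$. Passing to the adjoint group of $\hat{G}$, we see that each variety of $(\hat{G}_0,\hat{\mathfrak{g}}_2,e)$ is a product of varieties of the corresponding triples for the $(\mathfrak{s}_i,e_i)$. Therefore $(\hat{G}_0,\hat{\mathfrak{g}}_2,e)$ is paved.

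Now $\hat{G}$ is the centralizer of some cocharacter $\mu$ of $G$. This cocharacter commutes with $\lambda$, so it takes values in $G_0$, and it fixes $e$. The map $\mathrm{ad}\,e:\mathfrak{g}_0\to\mathfrak{g}_2$ is $\mu$-equivariant and, by (\ref{surjective}), surjective. It is thus surjective on each weight space of $\mu$. Proposition \ref{proposition-fixed} applies to $(G_0,\mathfrak{g}_2,e)$ with $m=0$, $L=\hat{G}_0$, and $M_0=\hat{\mathfrak{g}}_2$, and it yields $\mathrm{P}(\mathfrak{g},e)$.

(c) In this case $G_0$ is a torus, so each variety is empty or a point.
\end{proof}

\section{The inductive step for classical groups}
\label{section-5}

Let $V$ be a vector space of dimension at least $4$ with a nondegenerate bilinear form $\omega$ such that $\omega(a,b)=\epsilon\,\omega(b,a)$, where $\epsilon=\pm1$. Write $G(V)$ for $SO(V,\omega)$ if $\epsilon=1$ and for $Sp(V,\omega)$ if $\epsilon=-1$.

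\begin{proposition}
\label{proposition-step}
Let $G=G(V)$ and let $e\in\mathfrak{g}$ be distinguished. Every nonempty variety of $(G_0,\mathfrak{g}_2,e)$ is isomorphic to a variety of a triple $(\bar{G}_0,\bar{\mathfrak{g}}_2,\bar{e})$, where $\bar{G}=G(\bar{V})$, $\dim\bar{V}=\dim V-2$, and $\bar{e}\in\bar{\mathfrak{g}}$ is nilpotent.
\end{proposition}

Fix such a variety $X=X(P,U)$, with $P\subset G_0$ and $U\subset\mathfrak{g}_2$. Taking a point of $X$ as the base point, we assume that $e\in U$.

\subsection{Notation}
\label{section-notation}
Let $V=\bigoplus_iE_i$ be the grading defined by $\lambda$. The form $\omega$ pairs $E_i$ with $E_{-i}$, and
\begin{equation}
\label{G0}
G_0\cong G(E_0)\times\prod_{i>0}GL(E_i).
\end{equation}
Since $e$ is distinguished, its Jordan blocks have pairwise distinct sizes, all odd if $\epsilon=1$ and all even if $\epsilon=-1$ \cite[Theorem 8.2.14]{CM}. So $V$ is a sum of pairwise nonisomorphic simple $\mathfrak{sl}_2$-modules, which are pairwise orthogonal by Schur's lemma. In particular,
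\begin{equation}
\label{kernel}
\dim(\ker e\cap E_i)\leq1\ \mbox{ for all $i$,}\qquad\ker e\cap E_i=0\ \mbox{ for $i<0$.}
\end{equation}

For $a,b\in V$, define the \emph{product} $a\circ b\in\mathfrak{g}$ by
\begin{equation}
\label{product}
(a\circ b)(u)=\omega(b,u)\,a-\epsilon\,\omega(a,u)\,b.
\end{equation}
This is the usual $G$-equivariant identification of $\mathfrak{g}$ with $\Lambda^2V$ (if $\epsilon=1$) or $S^2V$ (if $\epsilon=-1$).

Choose a maximal torus and a Borel subgroup $T\subset B$ of $G_0$ inside $P$. Then $T$ is a maximal torus of $G$, and its weight spaces in $V$ are lines. Let $\mathcal{V}$ be a basis of weight vectors. For each $u\in\mathcal{V}$ there is exactly one $u^*\in\mathcal{V}$ not orthogonal to $u$. Up to sign, the nonzero products of two elements of $\mathcal{V}$ form a basis of $\mathfrak{g}$, and those lying in $\mathfrak{g}_2$ are root vectors for distinct roots. Consequently,
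\begin{equation}
\label{spanned}
\mbox{a $T$-stable subspace of $\mathfrak{g}_2$ is spanned by products of elements of $\mathcal{V}$.}
\end{equation}

\subsection{Choice of an isotropic line}
The subspaces $K_i=\{u\in E_i:Uu=0\}$ are $P$-stable. Since $U$ raises degrees, $K_i\neq0$ when $i$ is the top degree of $V$. Let $j$ be the \emph{smallest} integer with $K_j\neq0$. Since $e\in U$, relation (\ref{kernel}) gives $j\geq0$ and
\begin{equation}
\label{line}
K_j=\ker e\cap E_j=\mathbb{C}v
\end{equation}
for some $v\in\mathcal{V}$.

\begin{lemma}
\label{lemma-key}
We have $j>0$, and $v\circ w\in U$ for all $w\in E_{2-j}$.
\end{lemma}

\begin{proof}
Suppose that $j=0$. Then $\mathbb{C}v$ is a Jordan block, orthogonal to the others, so $v$ is not isotropic and $\epsilon=1$. There is another block, also of odd size, so $\dim E_0\geq2$. But then a line in $E_0$ stable under a Borel subgroup of $SO(E_0)$ is isotropic, a contradiction. Hence $j>0$. By (\ref{G0}), $B$ acts on $E_j$ through a Borel subgroup of $GL(E_j)$. Thus $\mathbb{C}v$ is the only $B$-stable line in $E_j$, and every nonzero $B$-stable subspace of $E_j$ contains $v$.

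The subspace $A=\{w\in E_{2-j}:v\circ w\in U\}$ is $B$-stable. Suppose that $A\neq E_{2-j}$. Then $A^\perp\cap E_{j-2}$ is nonzero and $B$-stable, so it contains a $B$-stable line $\mathbb{C}u$, with $u\in\mathcal{V}$. By the minimality of $j$, the $B$-stable subspace $Uu\subset E_j$ is nonzero. Hence $v\in Uu$.

By (\ref{product}), a product of two elements of $\mathcal{V}$ kills $u$ unless it has the form $\pm a\circ u^*$, in which case it sends $u$ to a multiple of $a$. In view of (\ref{spanned}), the relation $v\in Uu$ therefore forces $v\circ u^*\in U$. This means that $u^*\in A$, which contradicts $u\in A^\perp$.
\end{proof}

\subsection{Proof of Proposition \ref{proposition-step}}
Since $j>0$, the vector $v$ is isotropic. The graded space $\bar{V}=v^\perp/\mathbb{C}v$ inherits a nondegenerate form. Put $\bar{G}=G(\bar{V})$. A bar will denote the class in $\bar{V}$ of a vector of $v^\perp$, or the map of $\bar{V}$ induced by an element of $G$ or $\mathfrak{g}$ preserving $\mathbb{C}v$.

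\medskip
\noindent
{\it The element $\bar{e}$.}
One passes from $V$ to $\bar{V}$ by deleting the vectors of degrees $\pm j$ from the Jordan block of size $j+1$. So $\bar{V}$ is again a sum of graded Jordan blocks centered at degree $0$, and $\bar{e},\bar{h}$ extend to an $\mathfrak{sl}_2$-triple $(\bar{e},\bar{h},f')$ in $\mathfrak{gl}(\bar{V})$. The element $f'$ is determined by $\bar{e}$ and $\bar{h}$. It is therefore fixed by the involution of $\mathfrak{gl}(\bar{V})$ that defines $\bar{\mathfrak{g}}$, that is, $f'\in\bar{\mathfrak{g}}$. Thus the grading of $\bar{V}$ defines $\bar{G}_0$ and $\bar{\mathfrak{g}}_2$ as in Section \ref{section-4}.

\medskip
\noindent
{\it The flag variety.}
Let $R\supset P$ be the stabilizer of $\mathbb{C}v$ in $G_0$. If $gP\in X$, then $g^{-1}\cdot e\in U$ kills $v$, so $gv\in\ker e\cap E_j=\mathbb{C}v$ by (\ref{line}). Hence
\[X\subset R/P.\]
In degrees $i\geq0$, the space $\bar{V}$ differs from $V$ only in that $E_j$ is replaced by $E_j/\mathbb{C}v$. By (\ref{G0}), the homomorphism $R\to\bar{G}_0$, $g\mapsto\bar{g}$ is surjective, with kernel $\{g\in GL(E_j):(g-1)E_j\subset\mathbb{C}v\}$. This kernel preserves every complete flag of $E_j$ beginning with $\mathbb{C}v$, so it lies in $B\subset P$. Therefore the image $\bar{P}$ of $P$ is parabolic in $\bar{G}_0$, and we get an isomorphism
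\begin{equation}
\label{iso}
R/P\stackrel{\sim}{\longrightarrow}\bar{G}_0/\bar{P},\qquad gP\mapsto\bar{g}\bar{P}.
\end{equation}

\medskip
\noindent
{\it The subspace.}
The space $\mathfrak{m}=\{x\in\mathfrak{g}_2:xv=0\}$ is $R$-stable and contains $U$. The map $\mathfrak{m}\to\bar{\mathfrak{g}}_2$, $x\mapsto\bar{x}$ is $R$-equivariant, so the image $\bar{U}$ of $U$ is $\bar{P}$-stable. By (\ref{product}) and (\ref{spanned}), $\mathfrak{m}$ is spanned by the products $a\circ b$ of degree $2$ with $a,b\in\mathcal{V}\setminus\{v^*\}$. Such a product is mapped to $\bar{a}\circ\bar{b}$, and $\mathcal{V}\setminus\{v,v^*\}$ is mapped to a basis of $\bar{V}$. Hence the kernel of $\mathfrak{m}\to\bar{\mathfrak{g}}_2$ is $v\circ E_{2-j}$. By Lemma \ref{lemma-key}, this kernel is contained in $U$. So, for $g\in R$,
\[g^{-1}\cdot e\in U\iff\bar{g}^{-1}\cdot\bar{e}\in\bar{U}.\]
Thus (\ref{iso}) maps $X$ isomorphically onto the variety $X(\bar{P},\bar{U})$ of $(\bar{G}_0,\bar{\mathfrak{g}}_2,\bar{e})$. \qed

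\subsection{Proof of Theorem \ref{theorem-1}}
By Proposition \ref{proposition-reduction}\,(a), it is enough to prove $\mathrm{P}(\mathfrak{g},e)$ for all pairs satisfying $(*)$. We use induction on $\dim\mathfrak{g}$. By Proposition \ref{proposition-reduction}\,(b), it suffices to prove $\mathrm{P}(\mathfrak{s}_i,e_i)$ for each factor in (\ref{levi}).

If $e_i$ is regular, Proposition \ref{proposition-reduction}\,(c) applies. Otherwise $\mathfrak{s}_i$ is classical, by $(*)$. It is not of type $A$, where distinguished elements are regular \cite[Theorem 8.2.14]{CM}. Hence $\mathfrak{s}_i=Lie(G(V))$ with $\dim V\geq4$. By Proposition \ref{proposition-step}, $\mathrm{P}(\mathfrak{s}_i,e_i)$ follows from the properties $\mathrm{P}(\bar{\mathfrak{g}},\bar{e})$, where $\bar{\mathfrak{g}}$ is an orthogonal or symplectic Lie algebra with $\dim\bar{\mathfrak{g}}<\dim\mathfrak{s}_i\leq\dim\mathfrak{g}$ and $\bar{e}$ is nilpotent (not necessarily distinguished). These pairs satisfy $(*)$, so the induction hypothesis applies to them. \qed

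\end{document}
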